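\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\StSh}{StSh}
\DeclareMathOperator{\OrientSh}{OrientSh}
\DeclareMathOperator{\OrbitSh}{OrbitSh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gb}{\overline{\Gamma}}

\begin{document}

\title{Vector Fields with Robust Shadowing Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $C^1$-interiors of the sets of vector fields on a closed
manifold that have the standard, oriented, and orbital shadowing properties.
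The three interiors coincide. They consist of the $\Omega$-stable fields that
satisfy an explicit modification of the strong transversality condition. No
restriction is imposed on the dimension or on the rest points. In particular,
robust standard shadowing does not imply structural stability, while robust
orbital shadowing implies $\Omega$-stability. Bibliography: 18 titles.
\end{abstract}

\section{Introduction}

For diffeomorphisms, shadowing that survives $C^1$-small perturbations is the
same thing as structural stability. This was proved by Sakai \cite{Sak} for
the usual shadowing property and by Pilyugin, Rodionova, and Sakai \cite{PRS}
for the orbital one. Pilyugin and Tikhomirov \cite{PT} discovered that the
answer for flows is different: rotation near rest points can compensate for a
lack of transversality. Their description of robust shadowing leaves out the
class of fields in which this phenomenon occurs. The purpose of this paper is
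to give a description that covers all vector fields.

Let $M$ be a smooth closed Riemannian manifold of dimension $n$, and let $X$
be a $C^1$ vector field on $M$ with flow $\phi$. We write
$\Phi_t=D\phi(t,\cdot)$ and denote by $O(x)$, $\alpha(x)$, and $\omega(x)$ the
trajectory and the limit sets of a point $x$. A mapping $g:\RR\to M$ is called
a $d$-pseudotrajectory if
$$
\dist(g(\tau+t),\phi(t,g(\tau)))<d,\qquad \tau\in\RR,\ t\in[0,1].
$$
Let $\Rep$ be the set of increasing homeomorphisms of $\RR$, and let
$\Rep(\ep)$ consist of those whose difference quotients lie in
$(1-\ep,1+\ep)$.

We write $X\in\StSh$ (standard shadowing) if for every $\ep>0$ there is $d>0$
such that every $d$-pseudotrajectory $g$ satisfies
\begin{equation}\label{sh}
\dist(g(t),\phi(h(t),x))<\ep,\qquad t\in\RR,
\end{equation}
with some $x\in M$ and $h\in\Rep(\ep)$. Allowing any $h\in\Rep$, we get the
set $\OrientSh$ (oriented shadowing). If we ask only that the Hausdorff
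distance between $\Cl g(\RR)$ and $\Cl O(x)$ be less than $\ep$, we get the
set $\OrbitSh$ (orbital shadowing). Thus,
\begin{equation}\label{incl}
\StSh\subset\OrientSh\subset\OrbitSh .
\end{equation}
The first two properties are equivalent for fields without rest points
\cite{Kom}, but not in general \cite{Tikh2,JOR}. The symbol $\Int^1$ stands
for the interior in the $C^1$ topology, and $\Ss$ for the set of structurally
stable fields.

The following is known. First, $\Ss\subset\StSh$ \cite{Pil}. A field without
rest points is structurally stable if it belongs to $\Int^1(\StSh)$ \cite{LS},
or even to $\Int^1(\OrbitSh)$ \cite{PT}. If $n\le3$, then
$\Int^1(\OrientSh)=\Ss$ \cite{Tikh1}.

To state the main theorem of \cite{PT}, consider a hyperbolic rest point $p$.
The eigenvalues of $DX(p)$ with the least positive real part are called the
leading unstable ones; leading stable eigenvalues are defined similarly. We
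call $p$ a {\em $u$-focus} if its leading unstable eigenvalues form one simple
pair $\mu\pm i\beta$ with $\beta>0$. An {\em $s$-focus} is a $u$-focus of
$-X$. Let $\Bb$ be the class of fields for which the unstable manifold of an
$s$-focus and the stable manifold of a $u$-focus have a nontransverse
intersection. It is proved in \cite{PT} that
\begin{equation}\label{old}
\Int^1(\OrientSh\setminus\Bb)=\Ss
\end{equation}
and that a certain field $X^*\in\Bb$ on $S^2\times S^2$ lies in
$\Int^1(\OrientSh)$. Later, Gan, Li, and Tikhomirov \cite{GLT} showed that all
fields in $\Int^1(\OrientSh)$ are $\Omega$-stable. These results do not say
which $\Omega$-stable fields belong to any of the three interiors.

Let us describe the class that answers this question. Recall that
$\Omega$-stability is equivalent to Axiom A together with the no-cycle
condition \cite{PS,Hay}. For an $\Omega$-stable field and a regular point $x$
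(i.e., $X(x)\neq0$), let $S(x)$ and $U(x)$ be the spaces of vectors
$v\in T_xM$ for which $\Phi_tv$ is bounded for $t\ge0$ and for $t\le0$,
respectively. These are the tangent spaces of the stable and unstable
manifolds of $O(x)$, and both contain $X(x)$. We say that $x$ is
{\em transverse} if $U(x)+S(x)=T_xM$.

Let $P$ be a set of $u$-foci. For $p\in P$, fix a number $\nu>\mu$ that is
less than the real parts of the nonleading unstable eigenvalues, and set
$$
S_P(x)=\{v:\ |\Phi_tv|=O(e^{\nu t}),\ t\to+\infty\}\quad\mbox{if }\omega(x)=p,
$$
$$
U_P(x)=\{v:\ |\Phi_tv|=O(e^{\nu t}),\ t\to-\infty\}\quad\mbox{if }\alpha(x)=p.
$$
Set $S_P(x)=S(x)$ if $\omega(x)\notin P$ and $U_P(x)=U(x)$ if
$\alpha(x)\notin P$. In other words, the leading unstable plane of every
$p\in P$ is counted as stable: $S$ gains two dimensions on $W^s(p)$, and $U$
loses two dimensions on $W^u(p)$. For a set $Q$ of $s$-foci, the same
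construction applied to $-X$ gives spaces $U_Q(x)\supset U(x)$ and
$S_Q(x)\subset S(x)$.

We say that $X$ belongs to the class $\Rr$ if $X$ is $\Omega$-stable and there
exist a set $P$ of $u$-foci and a set $Q$ of $s$-foci such that
$P\cap Q=\emptyset$ and, at every regular point $x$,
\begin{itemize}
\item[(T1)] $U_P(x)+S_P(x)=U_Q(x)+S_Q(x)=T_xM$;
\item[(T2)] $\dim(U_P(x)+S(x))\ge n-1$ and $\dim(U(x)+S_Q(x))\ge n-1$.
\end{itemize}
For $P=Q=\emptyset$, this is the strong transversality condition.
\medskip

{\bf Theorem 1. }
$\Int^1(\StSh)=\Int^1(\OrientSh)=\Int^1(\OrbitSh)=\Rr$.
\medskip

In view of (\ref{incl}), Theorem 1 is a consequence of the next three
statements.
\medskip

{\bf Theorem 2. }{\em The set $\Rr$ is $C^1$-open, and $\Rr\subset\StSh$.}
\medskip

{\bf Theorem 3. }{\em Every field in $\Int^1(\OrbitSh)$ is $\Omega$-stable.}
\medskip

{\bf Theorem 4. } $\Int^1(\OrbitSh)\subset\Rr$.
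\medskip

Condition (T1) implies that
\begin{equation}\label{ends}
\alpha(x)\in Q\quad\mbox{and}\quad\omega(x)\in P\quad
\mbox{for every nontransverse point }x.
\end{equation}
Hence $\Rr\setminus\Bb=\Ss$, and Theorem 1 contains (\ref{old}). Theorem 3
strengthens the main result of \cite{GLT}. In low dimensions, the class $\Rr$
is particularly simple.
\medskip

{\bf Corollary. }{\em If $n\le3$, then $\Rr=\Ss$. If $n=4$, then an
$\Omega$-stable field belongs to $\Rr$ if and only if every nontransverse
point $x$ has the following properties:

{\rm(1)} $q=\alpha(x)$ is an $s$-focus, $p=\omega(x)$ is a $u$-focus,
$\dim U(x)=\dim S(x)=2$, and $\dim(U(x)+S(x))=3$;

{\rm(2)} $W^u(p)\setminus\{p\}$ lies in the basins of attracting rest points
and closed trajectories, and $W^s(q)\setminus\{q\}$ lies in the basins of
repelling ones.

In particular, $X^*\in\Int^1(\StSh)\setminus\Ss$.}
\medskip

The last assertion was suggested in the introduction of \cite{Tikh2}, where it
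is noted that the proof in \cite{PT} does not yield it.

The use of spirals to restore an intersection is the idea of \cite{PT}. In
Theorem 2, we combine it with a fixed point argument that treats all
connections at once and controls the reparametrization. The proof of Theorem 3
follows the reduction to homoclinic loops made in \cite{GLT}. The main new
tools in Theorem 4 are a perturbation that turns all passing trajectories in a
prescribed direction (Lemma 4) and the transfer of a tangency through a focus
(Lemma 6).

Theorems 2, 3, and 4 are proved in Secs.~2, 3, and 4, and the Corollary in
Sec.~5.

\section{Proof of Theorem 2}

We begin with some conventions. Rest points and closed trajectories are called
critical elements. A basic set of an $\Omega$-stable field either is a rest
point or contains no rest points. Such a field has a smooth Lyapunov function
$V$ that is constant on each basic set and satisfies $dV(X)<0$ outside the
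nonwandering set $\Omega(X)$ (see \cite{PS,Wil}). Covectors are carried along
trajectories so that their values on $\Phi_tv$ do not depend on $t$. The
letters $c$ and $C$ denote various positive constants.

A $u$-focus $p$ has a strong unstable manifold $W^{uu}(p)$, which is of
codimension 2 in $W^u(p)$ and is tangent to $U_{\{p\}}$. All other
trajectories of $W^u(p)$ are tangent to the leading unstable plane as
$t\to-\infty$. The strong stable manifold of an $s$-focus $q$ is denoted
$W^{ss}(q)$.
\medskip

{\bf Lemma 1. }{\em Let $X$ be $\Omega$-stable, and let $g_k$ be
$d_k$-pseudotrajectories with $d_k\to0$. After passing to a subsequence, one
can find basic sets $\Lambda_0,\dots,\Lambda_m$, wandering points
$x_i\in W^u(\Lambda_{i-1})\cap W^s(\Lambda_i)$, $1\le i\le m$, and times
$$
-\infty=t_{0,k}<t_{1,k}<\dots<t_{m,k}<t_{m+1,k}=+\infty
$$
such that $t_{i+1,k}-t_{i,k}\to\infty$, $g_k(t_{i,k}+t)\to\phi(t,x_i)$ locally
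uniformly in $t$, and the following holds. Given neighborhoods $N_i$ of
$\Lambda_i$, for all large $R$ and $k$ we have}
$$
g_k(I_{i,k})\subset N_i,\quad\mbox{where}\quad
I_{i,k}=[t_{i,k}+R,\ t_{i+1,k}-R].
$$

{\em Proof. } Consider all families of times $t_{1,k}<\dots<t_{m,k}$ such
that, along a subsequence, the gaps tend to infinity and
$g_k(t_{i,k})\to x_i\notin\Omega(X)$. There are arbitrarily fine chains from
$\omega(x_i)$ to $\alpha(x_{i+1})$, so
$V(\alpha(x_i))>V(\omega(x_i))\ge V(\alpha(x_{i+1}))$. Hence $m$ is less than
the number of basic sets, and we can take a family with maximal $m\ge0$. By
maximality, $g_k(\tau_k)$ approaches $\Omega(X)$ whenever
$|\tau_k-t_{i,k}|\to\infty$ for all $i$. It remains to note that, for large
$k$, $g_k$ cannot jump between small neighborhoods of different basic sets.
\hfill$\Box$
\medskip

{\bf Proposition 1. }{\em The set $\Rr$ is $C^1$-open.}
\medskip

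{\em Proof. } Let $X\in\Rr$. Nearby fields are $\Omega$-stable, and we take
for them the continuations of $P$ and $Q$. Assume that fields $Y_k\to X$
violate (T1) or (T2) along trajectories $g_k$. Reversing time if necessary, we
may assume that the violated condition involves $P$. Apply Lemma 1 to $g_k$.
If $m=0$, then $g_k$ lies in a basic set of $Y_k$, where both conditions hold.
So $m\ge1$.

Every basic set of $X$ carries a dominated splitting $F\oplus G$, where $G$ is
the sum of the nonleading unstable spaces at points of $P$ and the uniformly
expanded bundle on the other basic sets. The corresponding cone fields extend
to neighborhoods of the basic sets and are invariant for $Y_k$ as well. We use
two standard properties of these cones.

First, the forward images of any complement of $S_P(x)$ enter the $G$-cone.
Second, there is a unique space $G(x)\subset T_xM$ of dimension $\dim G$ whose
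backward images eventually stay in the $G$-cone, and
$$
G(x)+\RR X(x)=U_P(x)+\RR X(x).
$$

Passing to a subsequence, let $L_i$ be the limit of the spaces
$U_P+\RR Y_k$ of the fields $Y_k$ at $g_k(t_{i,k})$. The second property gives
$L_1\supset U_P(x_1)$. Assume that $L_i\supset U_P(x_i)$ and $i<m$. By (T1),
$L_i$ contains a complement of $S_P(x_i)$. Therefore, if $R$ is large, then
$U_P+\RR Y_k$ contains a subspace of dimension $\dim G$ that stays in the
$G$-cone throughout $I_{i,k}$. Its limit at $x_{i+1}$ is $G(x_{i+1})$, so
$L_{i+1}\supset U_P(x_{i+1})$.

Thus, $L_m\supset U_P(x_m)$. The spaces $S$ and $S_P$ of $Y_k$ at
$g_k(t_{m,k})$ tend to $S(x_m)$ and $S_P(x_m)$, since they are characterized
by cones in the same way. The dimension of a sum of subspaces is lower
semicontinuous. Hence (T1) and (T2) at $x_m$ imply the conditions involving
$P$ along $g_k$ for large $k$, a contradiction. \hfill$\Box$
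\medskip

To construct shadowing trajectories, we use the usual boundary value problem
for hyperbolic sequences.
\medskip

{\bf Lemma 2. }{\em Let $j$ run over an interval of integers, and let the
finite-dimensional spaces $E_j=E^s_j\oplus E^u_j$ carry the maximum of the
norms of the components. Let $f_j=\diag(B_j,A_j)+F_j$ map the closed $r$-ball
of $E_j$ to $E_{j+1}$, where
$$
\|B_j\|,\ \|A_j^{-1}\|\le1/2,\qquad \mathrm{Lip}\,F_j\le1/4,\qquad
|F_j(0)|\le r/4 .
$$
Prescribe a stable component at the left end of the interval and an unstable
component at the right end, both of norm at most $r$ (nothing is prescribed at
an infinite end). Then there is a unique sequence $w_{j+1}=f_j(w_j)$,
$|w_j|\le r$, with these data. It depends continuously on the data and on the
mappings $f_j$.}
\medskip

{\em Proof. } The right-hand sides of the equations
$$
w^s_{j+1}=B_jw_j^s+F_j^s(w_j),\qquad w^u_j=A_j^{-1}(w^u_{j+1}-F^u_j(w_j))
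$$
define a contraction of the $r$-ball in the space of sequences. \hfill$\Box$
\medskip

{\bf Proposition 2. } $\Rr\subset\StSh$.
\medskip

{\em Proof. } Fix $X\in\Rr$, $\ep\in(0,1)$, and a sequence $g_k$ as in
Lemma~1. It is enough to obtain (\ref{sh}) with $h\in\Rep(\ep)$ for $g=g_k$
and large $k$. We first construct families of exact passages near the sets
$\Lambda_i$ and then match their ends by Brouwer's theorem. The constants are
chosen in the following order: a large step $\tau$, a small $r$, small
neighborhoods $N_i$, a large $R$, a small $\rho$, and a large $k$.
\medskip

{\em Step 1: passages.} Let $a_i=\phi(R,x_i)$ and $b_i=\phi(-R,x_{i+1})$.
Divide $I_{i,k}$ into equal steps whose length tends to $\tau$.

If $\Lambda_i$ is not a rest point, take the sections orthogonal to $X$
through the values of $g_k$ at the division points. Split them by a continuous
extension of the hyperbolic splitting of the linear Poincar\'e flow on
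$\Lambda_i$. Lemma 2 applies to the Poincar\'e mappings between consecutive
sections. Its solutions are pieces of trajectories which shadow $g_k$ on
$I_{i,k}$. The error is $O(r+d_k)$, and the piecewise linear reparametrization
has slopes $1+O(r+d_k)$. If $m=0$, this completes the proof; if $m=0$ and
$\Lambda_0$ is a rest point, this point shadows $g_k$. From now on, $m\ge1$.

If $\Lambda_i$ is a rest point, take $C^1$ coordinates $(y,z)$ in which the
local stable and unstable manifolds are $\{z=0\}$ and $\{y=0\}$, and apply
Lemma 2 to the shifts along trajectories. We restrict the stable datum to a
small hypersurface of $\{z=0\}$ transverse to the flow at $a_i$, and similarly
the unstable datum at $b_i$. If the length $\ell_i$ of $I_{i,k}$ is finite, we
may also stretch the steps, so that the passage has any duration
\begin{equation}\label{window}
T_i\in[\ell_i,\ (1+\ep/2)\ell_i].
\end{equation}
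The passage depends continuously on $T_i$. Both the passage and
$g_k(I_{i,k})$ lie in the $\ep/2$-neighborhood of the rest point, so a linear
reparametrization gives (\ref{sh}) on $I_{i,k}$.

Let $\Sigma_i$ be a transverse section at $x_i$. Carry the initial point of
the $i$th passage and the terminal point of the $(i-1)$th passage to
$\Sigma_i$ along the flow, and denote the results by $e_i^+$ and $e_i^-$.

As $k\to\infty$, any limit of the solutions, indexed from the left end, solves
the half-infinite problem along the trajectory of $a_i$. By uniqueness,
$e_i^+$ converges, uniformly in all parameters, to a limit that depends on the
stable datum only. By the stable manifold theorem, these limits form a $C^1$
disk $D_i^s\subset\Sigma_i$ through $x_i$ that is everywhere tangent to
$S\cap T\Sigma_i$. In the same way, the limits of $e_i^-$ form a disk $D_i^u$
tangent to $U\cap T\Sigma_i$.

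If $e_i^+=e_i^-$ for all $i$ and these points are close enough to $x_i$, then
the passages belong to one trajectory, which shadows $g_k$ as required.
\medskip

{\em Step 2: choice of parameters.} Let $\Lambda_{i-1}=p\in P$. By
(\ref{ends}), $x_i$ is transverse, so $D_i^s\cap D_i^u$ is a manifold near
$x_i$. Its closed subset lying in $W^{uu}(p)$ is nowhere dense. Indeed,
otherwise $U\cap S\subset U_P$ at some transverse point, and then
$\dim(U_P+S)=n-2$, contrary to (T2). The same holds for $W^{ss}(q)$ if
$\Lambda_i=q\in Q$.

We move the transverse points $x_i$ slightly within $D_i^s\cap D_i^u$, and
move $a_i$ and $b_{i-1}$ accordingly, so that for $0<i<m$,
\begin{equation}\label{off}
b_i\notin W^{uu}(\Lambda_i)\ \mbox{ if }\Lambda_i\in P,\qquad
a_i\notin W^{ss}(\Lambda_i)\ \mbox{ if }\Lambda_i\in Q.
\end{equation}
The families of passages are not changed.

Identify $\Sigma_i$ with a neighborhood of $x_i=0$ in $\RR^{n-1}$. Let $S_i$
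and $U_i$ be the tangent spaces of $D_i^s$ and $D_i^u$ at $0$. Write
$H_i=S_i+U_i=S_i\oplus U_i'$ with $U_i'\subset U_i$, and fix a projection
$\Pi_i$ onto $H_i$. Parametrize the disks by $S_i$ and $U_i$ with identity
derivative at $0$. To a vector
$$
v_i=v_i^s-v_i^u,\qquad v_i^s\in S_i,\quad v_i^u\in U_i',\quad |v_i|\le\rho,
$$
we assign the stable datum of the $i$th passage given by $v_i^s$ and the
unstable datum of the $(i-1)$th passage given by $v_i^u$. The discrepancy
$G_i=e_i^+-e_i^-$ is continuous in all parameters and tends uniformly, as
$k\to\infty$, to a function of the form $v_i+o(|v_i|)$. Hence, for small
$\rho$ and large $k$,
\begin{equation}\label{ball}
|v_i-\Pi_iG_i|\le\rho.
\end{equation}

{\em Step 3: phases.} Let $x_i$ be nontransverse. Then $\Lambda_{i-1}=q\in Q$,
$\Lambda_i=p\in P$, $U_P(x_i)=U(x_i)$, and, by (T2),
$U(x_i)+S(x_i)=\ker\xi$ for a nonzero covector $\xi$. Let $z^+$ be the
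$z$-coordinate of the initial point of the passage near $p$, and let $y^-$ be
the $y$-coordinate of the terminal point of the passage near $q$. Both tend to
zero as $k\to\infty$. The discrepancy is a $C^1$ function of $(v_i,z^+,y^-)$
that does not depend on $k$, so
\begin{equation}\label{exp}
G_i=v_i+Jz^+-J'y^-+o(|v_i|+|z^+|+|y^-|)
\end{equation}
with fixed linear mappings $J$ and $J'$. If $i=m$, then $z^+=0$; if $i=1$,
then $y^-=0$.

Assume that $i<m$. Let $A$ be the unstable block of $DX(p)$. Write
$z=(z_1,z_2)$, where $z_1\in\CC$, $A$ acts on $z_1$ as multiplication by
$\mu+i\beta$, and $|e^{-tA}z_2|\le e^{-\nu't}|z_2|$ for $t\ge0$ with some
$\nu'>\nu$.

Near $p$, the covector $\xi$ carried along $O(x_i)$ has the form
$(0,\xi_1,\xi_2)$, and its evolution over unit time tends to composition with
$e^{-A}$. Hence either $|\xi_2|/|\xi_1|\to0$ or $|\xi|=o(e^{-\nu t})$. In the
second case, $\xi$ would vanish on $S_P(x_i)$, contrary to (T1). So for large
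$R$ we have
\begin{equation}\label{xi}
\xi(Jz)=\xi_1(z_1)+\xi_2(z_2),\qquad |\xi_2|\le|\xi_1|/2 .
\end{equation}

Since $\{z=0\}$ is invariant, the $z$-coordinate of $\phi(t,(y,z))$ differs
from $e^{tA}z$ by at most $\delta|z|$ for $|t|\le2$ along our passages, where
$\delta\to0$ as $r\to0$. Therefore, a backward step of length $t\in[1,2]$
preserves the cone $|z_2|\le|z_1|$. For a point of this cone with $z\neq0$,
the coordinate $z_1$ does not vanish during the step, and $\arg z_1$ changes
by $-\beta t+O(\delta)$.

By (\ref{off}), $|z_2|<|z_1|$ at some point $\phi(-R',b_i)$. For small $\rho$
and large $k$, every passage is close to this point at time $T_i-R'$. Going
back from there, we see that $z^+\ne0$, that $|z_2^+|\le|z_1^+|$, and that
$\arg z_1^+$ has a branch $\theta_i$, continuous in all parameters, with
$$
|\theta_i+\beta T_i|\le C\delta T_i+O(1)\le\beta\ep\ell_i/8 .
$$
Here $C$ depends only on $A$, and $r$ has been taken so small that
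$C\delta<\beta\ep/16$.

Since $\ell_i\to\infty$, we can choose a number $\theta_i^0$, congruent modulo
$2\pi$ to the direction in which $\xi_1$ is maximal, such that, whatever the
other parameters are,
\begin{equation}\label{faces}
\theta_i>\theta_i^0+\pi\ \mbox{ if }T_i=\ell_i,\qquad
\theta_i<\theta_i^0\ \mbox{ if }T_i=(1+\ep/2)\ell_i .
\end{equation}
By (\ref{xi}),
\begin{equation}\label{sign}
\xi(Jz^+)\ge c|z^+|\ \mbox{ if }\theta_i=\theta_i^0,\qquad
\xi(Jz^+)\le-c|z^+|\ \mbox{ if }\theta_i=\theta_i^0+\pi .
\end{equation}
If $i>1$, the same construction for $-X$ at $q$ gives $\theta_{i-1}$ and
$\theta^0_{i-1}$. They satisfy (\ref{faces}) with index $i-1$, and
(\ref{sign}) with $-\xi(J'y^-)$ and $|y^-|$ in place of $\xi(Jz^+)$ and
$|z^+|$.
\medskip

{\em Step 4: matching.} Since $P\cap Q=\emptyset$, each $\Lambda_j$ is
adjacent to at most one nontransverse point $x_i$. Our unknowns are all the
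vectors $v_i$ and, for each nontransverse $x_i$, a number $\sigma_i\in[0,\pi]$
and the durations $T_j$ with $j\in\{i-1,i\}$, $0<j<m$. At the other rest
points we keep $T_j=\ell_j$. Consider the continuous mapping
$$
v_i\mapsto v_i-\Pi_iG_i,\qquad
T_j\mapsto[T_j+\theta_j-\theta_j^0-\sigma_i],\qquad
\sigma_i\mapsto[\sigma_i+\xi(G_i)],
$$
where the brackets denote the nearest point of the segment (\ref{window}) or
of $[0,\pi]$. By (\ref{ball}), it maps a compact convex set into itself, so it
has a fixed point.

At this point, $\Pi_iG_i=0$ for all $i$. If $x_i$ is transverse, this means
that $G_i=0$. Let $x_i$ be nontransverse. By (\ref{faces}), the adjacent
durations are not endpoints of their segments, so
$\theta_j=\theta_j^0+\sigma_i$. It follows from (\ref{exp}) that
$|v_i|\le C(|z^+|+|y^-|)$, and hence
$$
\xi(G_i)=\xi(Jz^+)-\xi(J'y^-)+o(|z^+|+|y^-|).
$$
By (\ref{sign}), $\xi(G_i)\ge0$ if $\sigma_i=0$, and $\xi(G_i)\le0$ if
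$\sigma_i=\pi$. Thus, wherever $\sigma_i$ lies, the equality
$\sigma_i=[\sigma_i+\xi(G_i)]$ forces $\xi(G_i)=0$. Then $G_i\in H_i$, and
$G_i=\Pi_iG_i=0$. This proves Proposition 2 and Theorem 2. \hfill$\Box$

\section{Proof of Theorem 3}

Set $\Oo=\Int^1(\OrbitSh)$. All perturbations in this section and the next one
are $C^1$-small and keep the field in $\Oo$; as a rule, we do not rename the
perturbed field. We use three standard constructions (see \cite{PR} and
\cite[Sec.~2]{PT}).

\begin{itemize}
\item[(a)] By a perturbation near an arc of a regular trajectory, the
Poincar\'e mapping along this arc can be composed, locally, with any affine
mapping close enough to the identity. This allows us to move slightly a point
of an invariant manifold and its tangent space.

\item[(b)] The field can be made smooth, and linear near a hyperbolic rest
point $p$ with any matrix close to $DX(p)$. The same holds for the Poincar\'e
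mapping of a closed trajectory. Local invariant manifolds (including the
strong ones) and the bundles $S,U,S_{\{p\}},U_{\{p\}}$ over them depend
continuously on the field. Hence (a) allows us to retain given trajectories
arriving at $p$ and leaving $p$, together with their tangencies, and either to
retain their position relative to the strong directions or to make it generic.

\item[(c)] Where the field is smooth, a small piece of an invariant manifold
in a section can be replaced by a piece of any $C^1$ disk through the same
point with the same tangent space. Indeed, the two germs differ by a
diffeomorphism with small support that is as $C^1$-close to the identity as we
wish, and we insert the corresponding isotopy in a flow box.
\end{itemize}

Near a linearized rest point, we write the equations as
$$
\dot y=By,\quad \dot z=Az,\qquad y=(y_1,y_2),\quad z=(z_1,z_2),
$$
where $y_1$ and $z_1$ correspond to the leading stable and unstable
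eigenvalues, with real parts $-\lambda$ and $\mu$. We use Euclidean norms in
which these four components are orthogonal, $|y|$ decreases, $|z|$ increases,
and semisimple leading blocks generate similarities. After rescaling, the
equations hold near the {\em box} $\{|y|\le1,\ |z|\le1\}$. A {\em passage} is
a maximal piece of a trajectory in the box. The box is taken so small that the
given arriving and leaving trajectories meet it only in their local parts
whenever their other ends do not accumulate at $p$. We fix a smooth function
$\chi:[0,\infty)\to[0,1]$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$.

Orbital shadowing is used in the following form. If $p$ is a hyperbolic
critical element, $a\in W^s(p)$, and $b\in W^u(p)$, then there are
trajectories $O_k$ such that, in the Hausdorff metric,
\begin{equation}\label{K}
\Cl O_k\to K=\Cl O(a)\cup\Cl O(b).
\end{equation}
Suppose that $O_k$ enters a small neighborhood of a hyperbolic critical
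element $o$ at points tending to $W^s_{loc}(o)$. Then either it stays there
forever and lies on $W^s_{loc}(o)$, or it leaves, after a time tending to
infinity, at points tending to $K\cap W^u_{loc}(o)$. The same is true in
reversed time. We use this remark without further reference.

Finally, we need the following results. A star field is a field with a
$C^1$-neighborhood in which all critical elements are hyperbolic.

\begin{itemize}
\item[(F1)] Every field in $\Oo$ is a star field \cite[Lemma 1]{PT}.

\item[(F2)] A star field that is not $\Omega$-stable is a $C^1$-limit of
fields having a homoclinic trajectory of a rest point (\cite{GW} and
\cite[Secs.~3, 4]{GLT}).

\item[(F3)] Let $p$ be a rest point of a star field whose chain recurrence
class $C(p)$ is not $\{p\}$, and let $\mu<\lambda$. Then the leading unstable
space is one-dimensional, and the strong unstable manifold tangent to the
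remaining unstable directions meets $C(p)$ only at $p$
\cite[Theorem 3.6]{SGW}.

\item[(F4)] (Butler--McGehee lemma, see \cite{BW}.) If an $\alpha$- or
$\omega$-limit set $L$ meets an isolated compact invariant set $I$ and
$L\not\subset I$, then $L\setminus I$ contains points $w$ and $w'$ with
$\omega(w)\subset I$ and $\alpha(w')\subset I$.

\item[(F5)] (Connecting lemma \cite{Hay,WX}.) Let $w$ not belong to a critical
element, and let a $C^1$-neighborhood of $X$ be given. There are $T>0$ and
$C>1$ such that the following holds for all small $\delta$. Let $\Delta$ be
the $\delta$-neighborhood of $\phi([0,T],w)$, and let $x,x'\notin\Delta$. If
the positive semitrajectory of $x$ and the negative semitrajectory of $x'$
come $\delta/C$-close to $w$, then $x'$ lies on the positive semitrajectory of
$x$ for some field of the given neighborhood that equals $X$ outside $\Delta$.
\end{itemize}

By (F1) and (F2), it is enough to exclude a field $X\in\Oo$ with a homoclinic
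trajectory $\Gamma$ of a rest point $p$. Assume that such a field exists, and
put $\Gb=\Gamma\cup\{p\}$.

We linearize $X$ near $p$ so that $\mu\ne\lambda$ and each leading block
corresponds to one simple real eigenvalue or one simple complex pair.
Reversing time if necessary, we have $\mu<\lambda$. By (F3), $z_1$ is
one-dimensional. Let $e$ and $a$ be the points at which $\Gamma$ leaves and
enters the box; we may assume that there is only one point of each kind.

Along $\Gamma$, we have $\dim U+\dim S=n$ and $X\in U\cap S$. Hence a nonzero
covector $\xi$ vanishes on $U+S$. By (a) and (c), we may assume the following:
$y_1(a)\ne0$ and $z_1(e)\ne0$; $\xi$ is nonzero on the $y_1$-space at $e$ and
on the $z_1$-axis at $a$; the piece of $W^u(p)$ through $a$ in the section
$|y|=1$ lies in $\{\xi(z)=0\}$.

Consider two consecutive long passages of a trajectory. Suppose that the first
one has duration $T'\le\infty$ and ends near $e$, and the second one has
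duration $T<\infty$ and ends at a point where $|z_1|$ is bounded away from
zero. At the beginning of the second passage,
$ce^{-\mu T}\le|\xi(z)|\le Ce^{-\lambda T'}$. Thus, $T'$ is finite, and
\begin{equation}\label{times}
T'\le(\mu/\lambda)T+C.
\end{equation}
Since $\mu/\lambda<1$, a sequence of such passages that is infinite in the
negative direction contains passages whose durations are bounded by a fixed
constant.
\medskip

{\em Step 1: if $b\in W^u_{loc}(p)$, $|z(b)|=1$, and $z_1(b)\neq0$, then
$p\in\omega(b)$.} Otherwise, the set $K=\Gb\cup\Cl O(b)$ meets $W^s(p)$ only
in $\Gb$. Take $O_k$ from (\ref{K}). If $O_k$ is close to $a$ at some moment,
then it is close to $\Gb$ at all earlier moments. Hence its visit to a
neighborhood of $b$ comes later than its visits to a neighborhood of $a$.
Therefore, the passage that ends near $b$ is finite and begins near $a$, and
all earlier passages end near $e$. By (\ref{times}), they are all finite, and
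some of them have bounded duration. This is impossible for large $k$, since
they begin at points tending to $a$.

If $\dim W^u(p)\ge2$, then (F3) and the closedness of $C(p)$ give such a point
$b$ outside $C(p)$, and then $p\notin\omega(b)$. Thus, $\dim W^u(p)=1$. Let
$\gamma$ be the second unstable separatrix. We have shown that
$p\in\omega(\gamma)$.
\medskip

{\em Step 2: reduction to the case $\omega(\gamma)=\Gb$.} Now every finite
passage ends at $|z_1|=1$, and (\ref{times}) implies the following:
\begin{itemize}
\item[$(*)$] a trajectory that stays sufficiently close to $\Gb$ for all
$t\le0$ lies in $W^u(p)=\Gb\cup\gamma$.
\end{itemize}
In particular, $\Gb$ is an isolated invariant set.

The separatrix $\gamma$ cannot be homoclinic. Indeed, in that case
(\ref{times}) would hold along both loops, because
$e^{-\mu T}=|z|\le Ce^{-\lambda T'}$ at the beginning of the second passage.
The only trajectories near $K=\Gb\cup\gamma$ would then be $p$, $\Gamma$, and
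$\gamma$, contrary to (\ref{K}). Note that this argument uses only the
evolution of $|y|$ and $z$ in the box.

If $\omega(\gamma)\not\subset\Gb$, then (F4) gives a point
$w\in\omega(\gamma)\setminus\Gb$ with $\omega(w)\subset\Gb$. Apply (F5) with a
tube $\Delta$ whose closure is disjoint from $\Gb$, taking $x\in\gamma$ close
to $p$ and $x'$ far along the positive semitrajectory of $w$. The field is not
changed near $\Gb$, and now $\omega(\gamma)\subset\Gb$. We shrink the box so
that it avoids $\Delta$.

Since $\gamma$ is not homoclinic, it eventually makes consecutive finite
passages from points tending to $a$ to points tending to $e$. By
(\ref{times}), their durations satisfy $T_{j+1}-T_j\to\infty$. At the ends of
long passages that begin near $\pm a$, we have $|y_2|=o(|y_1|)$. If such a
passage ends near $e$, then the next one begins with
\begin{equation}\label{ret}
z=l(y_1)+o(|y_1|),
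\end{equation}
where $y_1$ is taken at the exit point and $l$ is a nonzero linear function.
\medskip

{\em Step 3.} Two cases remain.

Case (L1): the leading stable eigenvalues are complex, so $y_1\in\CC$. The
distance $r_j$ from the $j$th passage to $p$ is of order
$\exp(-\lambda\mu T_j/(\lambda+\mu))$; hence $r_{j+1}/r_j\to0$. Take $j$ large
and add the term $\vartheta\chi(3|x|/r_j)\,iy_1$ to $\dot y_1$, where
$x=(y,z)$. The $C^1$-norm of this term is $O(|\vartheta|)$, uniformly in $j$.
It does not change the evolution of $|y_1|$, $y_2$, and $z$. In particular,
the loop $\Gamma$ persists.

The separatrix $\gamma$ is not affected before the $(j+1)$th passage. At the
end of this passage, $y_1$ is rotated by an angle $\vartheta s_j$, where
$s_j\to\infty$. By (\ref{ret}), for some $\vartheta\in[0,2\pi/s_j]$ the next
passage begins with $z=0$. Then $\gamma$ is a second homoclinic trajectory,
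which was excluded in Step 2.

Case (L2): the leading stable eigenvalue is real. As in \cite{GLT}, we
approach $p$ from the side opposite to the loop. Choose the signs so that
$y_1(a)>0$ and $z(e)>0$. The behavior of $\gamma$ shows that $l(y_1)>0$ for
$y_1>0$. Hence the set of points of the section $|y|=1$ that lie in a small
ball about $a$ and have $z>0$ is taken into itself by the return mapping
(the image of such a point is $O(z^{\lambda/\mu})$-close to $a$). This set is
open in the section, is disjoint from $W^s(p)$, and meets $\gamma$. Therefore,
\begin{equation}\label{far}
\gamma\cap\Cl W^s(p)=\emptyset.
\end{equation}

Let $a'=-a\in W^s(p)\setminus W^u(p)$. By $(*)$, $\alpha(a')\not\subset\Gb$.
If $p\in\alpha(a')$, then (F4) and $(*)$ give a point of $\gamma$ in
$\alpha(a')\subset\Cl W^s(p)$, contrary to (\ref{far}). So
$K=\Cl O(a')\cup\Gb$ meets $W^u(p)$ only in $\Gb$.

Take $O_k$ from (\ref{K}). Once $O_k$ is close to $e$, it stays close to $\Gb$
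forever. Hence it visits a neighborhood of $a'$ first, and the passage that
begins there ends near $e$, with $y_1<0$. By (\ref{ret}), the next passage has
$z<0$ and ends near a point of $\gamma$, which is not in $K$. This
contradiction proves Theorem 3. \hfill$\Box$

\section{Proof of Theorem 4}

We now know that all fields in $\Oo$ are $\Omega$-stable. First we study a
single nontransverse trajectory. The sets $P$ and $Q$ are defined afterwards,
in terms of the tangencies that perturbations can create.
\medskip

{\bf Proposition 3. }{\em Let $X\in\Oo$, and let a nonzero covector $\xi$
vanish on $U(a)+S(a)$. Then

{\rm(i)} $\omega(a)$ is a $u$-focus $p$;

{\rm(ii)} $\xi$ does not vanish on $S_{\{p\}}(a)$;

{\rm(iii)} $\dim(U(a)+S(a))=n-1$;

{\rm(iv)} every point $b\in W^u(p)\setminus\{p\}$ is transverse;

{\rm(v)} $\dim(U_{\{p\}}(b)+S(b))\ge n-1$ for every
$b\in W^u(p)\setminus\{p\}$.}
\medskip

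The proof uses two lemmas.
\medskip

{\bf Lemma 3. }{\em Let $o,p,o'$ be distinct critical elements of $X\in\Oo$.
Let $a\in W^u(o)\cap W^s_{loc}(p)$ and $b\in W^u_{loc}(p)\cap W^s(o')$. Denote
by $D$ and $D'$ small pieces of $W^u(o)$ and $W^s(o')$ through $a$ and $b$ in
transverse sections. Then there are points $a_k\in D$ and $b_k\in D'$ such
that $a_k\to a$, $b_k\to b$, and $b_k=\phi(T_k,a_k)$, where $T_k\to\infty$ and
the arcs from $a_k$ to $b_k$ stay near $W^s_{loc}(p)\cup W^u_{loc}(p)$.}
\medskip

{\em Proof. } The trajectories $O_k$ from (\ref{K}) cross the first section at
points $a_k\to a$. Since $K\cap W^s(o)=o$, the negative semitrajectory of
$a_k$ follows that of $a$ to a neighborhood of $o$ and never leaves it. Hence
$a_k\in D$, and $O_k$ can come close to $b$ only at a later time. Thus, it
leaves the neighborhood of $p$. It does so along $O(b)$, because
$K\cap W^u(p)=p\cup O(b)$. Finally, $b_k\in D'$ because $K\cap W^u(o')=o'$.
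\hfill$\Box$
\medskip

The next lemma makes essential use of the $C^1$ topology. A different
perturbation with a logarithmic modulus of continuity appears in \cite{Tikh2}.
\medskip

{\bf Lemma 4. }{\em Let the field be linear in the box at $p$, with semisimple
leading blocks, so that $A$ acts on $z_1$ as $\mu+A_0$ with $A_0$
skew-symmetric. Let $a\in\{z=0\}$, $y_1(a)\ne0$, and $b\in\{y=0\}$, $b\ne p$.
Let $\xi$ be a linear function of $z$, and let $w$ be a unit vector of the
$z_1$-space with $\xi(w)\ne0$.

There is an arbitrarily $C^1$-small perturbation, supported near $p$ and
vanishing together with its derivative on $\{y=0\}\cup\{z=0\}$, with the
following property. If arcs of trajectories in the box lead in times $T_k$
from $a_k\to a$ to $b_k\to b$, where $|y_1(a_k)|=|y_1(a)|$ and
$\xi(z(a_k))=0$, then}
\begin{equation}\label{turn}
\frac{z_1(b_k)}{|z_1(b_k)|}-e^{T_kA_0}w\to0\qquad\mbox{and}\qquad
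\frac{|z_1(b_k)|}{|y(b_k)|}\to\infty .
\end{equation}

{\em Proof. } We may assume that $\langle Az,z\rangle\ge\mu|z|^2$. Define
functions $\rho=|y_1|/|y_1(a)|$ and $t=-\lambda^{-1}\log\rho$ of the point
$x=(y,z)$. Fix a small $r>0$ such that $\rho\le1/2$ for $|x|\le2r$. Keep the
equation for $y$, and replace the equation for $z$ by
$$
\dot z=Az+\psi\,e^{tA_0}w,\qquad
\psi=\delta\,t^{-1/2}\,|z|\,
\chi\Big(\frac{|z|}{\rho}\Big)\chi\Big(\frac{\rho^2}{|z|}\Big)
\chi\Big(\frac{|x|}{r}\Big),
$$
where $\delta>0$ is small and $\psi=0$ if $\rho=0$, $z=0$, or $|x|\ge2r$.

On the support of $\psi$, we have $\rho^2/2\le|z|\le2\rho$. Hence the added
term is smooth for $\rho>0$, its norm is $O(\delta t^{-1/2}\rho)$, and its
first derivatives are $O(\delta t^{-1/2})$. Since $t\to\infty$ as $\rho\to0$,
this term is of class $C^1$, has $C^1$-norm $O(\delta)$, and vanishes with its
derivative on $\{y=0\}\cup\{z=0\}$.

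Along the arc from $a_k$, the function $t$ is the elapsed time. Write $T=T_k$
and $z^0=z(a_k)$; then $z^0\ne0$ and $z^0\to0$. We have
$$
z(t)=e^{tA}(z^0+I(t)w),\qquad I(t)=\int_0^te^{-\mu s}\psi\,ds\ge0.
$$
Since $\xi(z^0)=0$ and $\xi(w)\neq0$, it follows that
$|z(t)|\ge ce^{\mu t}|z^0|$.

The derivative of $\log|z|$ lies between $\mu/2$ and a constant. So there are
unique moments $t'<t''<T$ at which $|z|=\rho^2$ and $|z|=\rho$, and
$t'\to\infty$ as $k\to\infty$. The function $\log(|z|/\rho)$ has bounded
derivative and takes the values $-\lambda t'$, $0$, and $\lambda T+O(1)$ at
$t'$, $t''$, and $T$. Therefore,
$$
t''-t'\ge ct',\qquad T-t''\ge ct''.
$$

For large $k$, all the cutoff factors equal 1 on $[t',t'']$. Hence
$$
\frac{I(T)}{|z^0|}\ge c\delta\int_{t'}^{t''}s^{-1/2}\,ds\to\infty .
$$
Thus, $z_1(T)=e^{\mu T}I(T)(e^{TA_0}w+o(1))$, which is the first relation in
(\ref{turn}). Next,
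$$
|z_1(T)|\ge\frac12\int_{t''-1}^{t''}\psi\,ds\ge
c\delta\,(t'')^{-1/2}e^{-\lambda t''},\qquad |y(T)|\le Ce^{-\lambda T},
$$
and the second relation follows from the inequality $T-t''\ge ct''$.
\hfill$\Box$
\medskip

{\em Proof of Proposition 3. } The point $a$ is wandering, so $\alpha(a)$ and
$\omega(a)$ lie in different basic sets. In a basic set without rest points,
the stable and unstable manifolds of any trajectory are approximated, with
their tangent spaces, by those of closed trajectories. By (a), we may
therefore assume that $o=\alpha(a)$ and $p=\omega(a)$ are critical elements.
In the same way, once $b$ is chosen, we assume that $o'=\omega(b)$ is a
critical element. In each case below, we suppose that the assertion fails and
perturb the field so as to contradict Lemma 3. In linear coordinates at $p$,
the covector $\xi$ is a function of $z$ only.

(i) Suppose first that $p$ is a closed trajectory (cf.\ case (B2) in
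\cite{PT}). Make its Poincar\'e mapping linear, $(y,z)\mapsto(By,Az)$, with a
leading unstable multiplier that is either real and simple or a simple complex
pair with argument commensurable with $\pi$. Take $b\in W^u_{loc}(p)$ with
$\omega(b)=o'\ne p$; in a basic set larger than $p$, we can take a
heteroclinic point. By (a), we may assume that the leading component of $z(b)$
is nonzero.

The directions of the vectors $A^{-N}(z(b)+o(1))$, $N\to\infty$, accumulate on
a finite set. Perturb $\xi$ so that it does not vanish at any point of this
set, and use (c) to place $D$ in $\{\xi(z)=0\}$. Then $a_k\notin D$ for large
$k$, a contradiction.

Now suppose that $p$ is a rest point but not a $u$-focus. If one of the
leading unstable eigenvalues is real, we make it simple and the only leading
one. Otherwise, the $z_1$-space has even dimension $d\ge4$, and we make the
leading eigenvalues distinct without changing their real parts. In both cases
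we can arrange the assumptions of Lemma 4 on $A$, $B$, $a$, and $\xi$.

The closure of $\{e^{TA_0}w:\ T\in\RR\}$ is a point in the first case and a
torus of dimension at most $d/2<d-1$ in the second. So it is not the whole
unit sphere of the $z_1$-space. Choose $b$ with $z_1(b)\neq0$ so that
$z_1(b)/|z_1(b)|$ lies outside this closure. Use the section
$|y_1|=|y_1(a)|$, place $D$ in $\{\xi(z)=0\}$, and apply Lemma 4. The first
relation in (\ref{turn}) contradicts $b_k\to b$.

(ii) Suppose that $\xi$ vanishes on $S_{\{p\}}(a)$. After linearization, this
means that $\xi$ depends on $z_2$ only. Take $b$ with $z_1(b)\ne0$ and
$\kappa>0$ with $(1+\kappa)\mu<\nu$. By (c), we can place $D$ in the $C^1$
hypersurface $\xi(z)=|z|^{1+\kappa}$. But
$z(a_k)=e^{-T_kA}(z(b)+o(1))$, so
$$
|\xi(z(a_k))|\le Ce^{-\nu T_k}\quad\mbox{and}\quad|z(a_k)|\ge ce^{-\mu T_k}.
$$
Hence $a_k\notin D$ for large $k$.

(iii) Suppose that two independent covectors $\xi$ and $\xi'$ vanish on
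$U(a)+S(a)$, and linearize. By (ii), their restrictions to the $z_1$-plane are
independent. Place $D$ in $\{\xi(z)=\xi'(z)=0\}$ and take $b$ with
$z_1(b)\neq0$. The direction of $z(a_k)$ tends to the $z_1$-plane, so again
$a_k\notin D$ for large $k$.

(iv) Suppose that a nonzero covector $\eta$ vanishes on $U(b)+S(b)$. By (i)
and (ii) applied to $-X$, the point $p$ is also an $s$-focus, and after
linearization $\eta$ is a function of $y$ that is nonzero on the $y_1$-plane.
We choose the leading eigenvalues $\mu\pm i\beta$ and $-\lambda\pm i\beta'$
with commensurable $\beta$ and $\beta'$, and we make $y_1(a)\ne0$ and
$z_1(b)\ne0$. Each of the equations
\begin{equation}\label{two}
\xi(e^{-i\beta T}z_1(b))=0,\qquad\eta(e^{i\beta'T}y_1(a))=0
\end{equation}
has finitely many solutions $T$ modulo a common period. After a small rotation
of $\xi$, the equations have no common solution.

Place $D$ in $\{\xi(z)=0\}$ and $D'$ in $\{\eta(y)=0\}$. Multiply the
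equalities $\xi(z(a_k))=0$ and $\eta(y(b_k))=0$ by $e^{\mu T_k}$ and
$e^{\lambda T_k}$, respectively. We see that any limit point of $T_k$ modulo
the period solves both equations (\ref{two}), a contradiction.

(v) Suppose that $\dim(U_{\{p\}}(b)+S(b))\le n-2$. Since $b$ is transverse by
(iv), a count of dimensions gives $U(b)\cap S(b)\subset U_{\{p\}}(b)$. In
particular, $X(b)\in U_{\{p\}}(b)$, i.e., $b\in W^{uu}(p)$. We linearize,
retaining these relations at $b$ and arranging the assumptions of Lemma 4.

Now $z_1(b)=0$ and $S(b)\cap\{y=0\}\subset\{z_1=0\}$. Hence $|z_1|\le C|y|$
for the vectors of $S(b)$. By (c), we can make $D'$ a piece of an affine
subspace; then $|z_1|\le C|y|$ on $D'$. Place $D$ in $\{\xi(z)=0\}$ and apply
Lemma 4. The second relation in (\ref{turn}) contradicts the inclusion
$b_k\in D'$. \hfill$\Box$
\medskip

Fix $X\in\Oo$ and its Lyapunov function $V$. A superscript will indicate the
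field to which a space refers. Let $a\notin\Omega(X)$, and let
$\xi\in T^*_aM$ be nonzero. We call the pair $(a,\xi)$ {\em attainable} if
there are fields $Y_k\to X$ and pairs $(a_k,\xi_k)\to(a,\xi)$ such that
$\xi_k$ vanishes on $U^{Y_k}(a_k)$.
\medskip

{\bf Lemma 5. }{\em If $(a,\xi)$ is attainable, then there are fields $Y$
arbitrarily close to $X$ such that $Y=X$ near $\{V\le V(a)\}$ and $\xi$
vanishes on $U^Y(a)$.}
\medskip

{\em Proof. } Take numbers $V(a)<v_1<v_2<V(\alpha(a))$ such that $[v_1,v_2]$
does not meet $V(\Omega(X))$. Using a fixed partition of unity, construct
fields $Y_k'\to X$ that equal $Y_k$ on $\{V\ge v_2\}$ and $X$ on
$\{V\le v_1\}$. For large $k$, the set $\{V\ge v_2\}$ is negatively invariant
for $Y_k$ and $Y_k'$, so $U^{Y_k'}=U^{Y_k}$ on it.

Start at the point where the negative $Y_k$-semitrajectory of $a_k$ meets the
level $v_2$, and follow $Y'_k$ for a bounded time. We obtain pairs tending to
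$(a,\xi)$ whose covectors vanish on $U^{Y_k'}$. The remaining discrepancy is
removed by (a) on a fixed arc of $O(a)$ between the levels $V(a)$ and $v_1$.
\hfill$\Box$
\medskip

Let $P$ be the collection of the limit sets $\omega(a)$ over all attainable
pairs $(a,\xi)$ such that $\xi$ vanishes on $S(a)$. Define $Q$ in the same way
for $-X$.

The perturbation in Lemma 5 changes neither the positive semitrajectory of $a$
nor the field near it and below it. Hence Proposition 3, applied to $Y$, gives
the following statements about $X$:
\begin{itemize}
\item[(P1)] $P$ consists of $u$-foci;
\item[(P2)] if $(a,\xi)$ is attainable, then $\xi$ does not vanish on
$S_P(a)$;
\item[(P3)] $\dim(U_P(b)+S(b))\ge n-1$ if $\alpha(b)\in P$.
\end{itemize}
(In (P2), a covector that vanishes on $S_P(a)$ vanishes on $S(a)$, so
$\omega(a)\in P$ and assertion (ii) applies.)

In addition, $P\cap Q=\emptyset$. Indeed, let $p\in P\cap Q$, and let
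$a\in W^s(p)$ and $b\in W^u(p)$ be the corresponding points. The perturbations
given by Lemma 5 for $X$ and for $-X$ are supported in the disjoint sets
$\{V>V(a)\}$ and $\{V<V(b)\}$. Applied together, they make both $a$ and $b$
nontransverse, contrary to assertion (iv).

It remains to show that a tangency can be carried through a point of $P$.
\medskip

{\bf Lemma 6. }{\em Let $p\in P$ and $b\in W^u(p)\setminus\{p\}$. If a nonzero
covector $\eta$ vanishes on $U_P(b)+\RR X(b)$, then $(b,\eta)$ is attainable.}
\medskip

{\em Proof. } By Lemma 5 and (b), there is a field $Y\in\Oo$, as close to $X$
as we wish, that is linear near $p$ and has a nontransverse point
$a\in W^s_{loc}(p)$. The corresponding covector is $\xi=(0,\xi_1,\xi_2)$ in
the coordinates $(y,z_1,z_2)$, and $\xi_1\ne0$ by assertion (ii).

By continuity, $Y$ has a pair close to $(b,\eta)$ that satisfies the
assumptions of the lemma. We carry this pair into the box and denote it by
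$(b,\eta)$ again. It is enough to show that this pair is attainable for $Y$.
We have
$$
b=(0,b_1,b_2),\qquad\eta=(\eta_0,\eta_1,0),\qquad\eta_1(A_1b_1)=0,
$$
where $A=\diag(A_1,A_2)$. If $\eta_1=0$, then $\eta$ vanishes on $U^Y(b)$, and
we are done. Let $\eta_1\neq0$. Since a limit of attainable pairs is
attainable, we may assume that $b_1\ne0$: otherwise, we replace $b_1$ by a
small nonzero solution of $\eta_1(A_1b_1)=0$.

The mapping $e^{TA_1}$ is the rotation by $\beta T$ multiplied by $e^{\mu T}$.
So there is a sequence of times $T\to\infty$ for which
$$
\eta_1\circ e^{TA_1}=c_T\xi_1,\qquad c_T=e^{\mu T}|\eta_1|/|\xi_1|.
$$
Consider the arcs $x_T(t)=(e^{tB}y(a),\,e^{(t-T)A}z(b))$, $0\le t\le T$. Their
ends tend to $a$ and $b$. At the point $x_T(T)$, take the covector
$$
\eta_T=(\eta_0,\ \eta_1+\zeta_T,\ c_T\,\xi_2\circ e^{-TA_2}).
$$
Its last component tends to zero. Since $\eta(Y(b))=0$ and $A_1b_1\ne0$, we
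can choose $\zeta_T\to0$ so that $\eta_T$ vanishes on $Y(x_T(T))$. Then
$\eta_T\to\eta$.

Carrying $c_T^{-1}\eta_T$ back to $x_T(0)$, we get the covector
$$
\xi_T=(c_T^{-1}\eta_0\circ e^{TB},\ \xi_1+c_T^{-1}\zeta_T\circ e^{TA_1},\
\xi_2),
$$
which vanishes on $Y(x_T(0))$ and tends to $\xi$. Apply (a) on a fixed arc of
$O(a)$ that precedes the box. We obtain fields $Y_T\to Y$ such that $\xi_T$
vanishes on $U^{Y_T}(x_T(0))$. Then $\eta_T$ vanishes on $U^{Y_T}(x_T(T))$, as
required. \hfill$\Box$
\medskip

Now we check (T1) and (T2). Suppose that a nonzero covector $\eta$ vanishes on
$U_P(x)+S_P(x)$. Then $x$ is wandering, and $(x,\eta)$ is attainable. This is
obvious if $\alpha(x)\notin P$, and it follows from Lemma 6 otherwise, since
$X(x)\in S_P(x)$. We get a contradiction with (P2). Hence
$U_P(x)+S_P(x)=T_xM$.

The inequality $\dim(U_P(x)+S(x))\ge n-1$ follows from (P3) if
$\alpha(x)\in P$ and from assertion (iii) of Proposition 3 otherwise. The
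conditions involving $Q$ are obtained by passing to $-X$. Thus, $X\in\Rr$.
Theorem 4, and with it Theorem 1, is proved. \hfill$\Box$

\section{Proof of the Corollary}

Let $x$ be a nontransverse point of a field $X\in\Rr$. By (\ref{ends}), both
$U(x)$ and $S(x)$ have dimension at most $n-2$. Both contain $X(x)$, so (T2)
gives
$$
n-1\le\dim(U(x)+S(x))\le2n-5.
$$
This is impossible for $n\le3$, and for $n=4$ it yields property (1).

Let $n=4$, $p=\omega(x)$, and $b\in W^u(p)\setminus\{p\}$. Then $U_P(b)=0$,
and $\dim S(b)\ge3$ by (T2). Hence $\omega(b)\notin P$, and (T1) shows that
$S(b)=T_bM$. This means that $\omega(b)$ is an attracting critical element.
The same argument for $-X$ completes the proof of property (2).

Conversely, assume (1) and (2). Let $P$ and $Q$ be the sets of $\omega$- and
$\alpha$-limit points of nontransverse trajectories. By (2), no such
trajectory leaves a point of $P$, so $P\cap Q=\emptyset$. If
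$\omega(x)\in P$, then $S_P(x)=T_xM$. If $\alpha(x)\in P$, then $S(x)=T_xM$.
In the remaining case, $x$ is transverse. Together with (1), this gives (T1)
and (T2) for $P$, and the case of $Q$ is symmetric.

For the field $X^*$, $\Omega$-stability and properties (1) and (2) follow
directly from its defining conditions in \cite[Sec.~3]{PT}. \hfill$\Box$

\end{document}
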